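\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\T}{T}
\renewcommand{\epsilon}{\varepsilon}

\title[Hereditarily just-infinite groups of non-uniform growth]{Hereditarily just-infinite torsion groups of non-uniform exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct finitely generated, residually finite, hereditarily just-infinite groups of non-uniform exponential growth, which answers a question of Sauer and Schesler. The examples are torsion groups with property $(\T)$, and their profinite completions are products of finite simple groups. They are assembled from their finite quotients by transferring a method of Kionke and Schesler from groups to algebras.
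\end{abstract}
\maketitle

\section{Introduction}
A finitely generated group $G$ has \emph{non-uniform exponential growth} if the growth rate
\[
\omega(G,S) = \lim_{n \to \infty} |B_S(n)|^{1/n}
\]
exceeds $1$ for every finite generating set $S$, while $\inf_S \omega(G,S) = 1$. Here $B_S(n)$ is the ball of radius $n$ in the word metric. Gromov~\cite{Gromov81} asked in 1981 whether such groups exist, and the first ones were found by Wilson~\cite{Wilson04} more than twenty years later. For further examples see~\cite{Bartholdi03,Nekrashevych10,BartholdiErschler15} and the recent work of Sauer and Schesler~\cite{SauerSchesler26}.

Growth rates do not increase in quotients, and every finitely generated infinite group has a \emph{just-infinite} quotient, i.e.\ an infinite quotient whose non-trivial normal subgroups all have finite index. Sauer and Schesler therefore propose just-infinite groups as a natural place to look for non-uniform growth. By results of Wilson~\cite{Wilson71} and Grigorchuk~\cite{Grigorchuk00}, the basic cases are branch groups, simple groups and \emph{hereditarily just-infinite} groups. The latter are the residually finite groups in which every subgroup of finite index is just-infinite. In~\cite{SauerSchesler26} it is asked whether a finitely generated hereditarily just-infinite group can have non-uniform exponential growth.

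The familiar sources of hereditarily just-infinite groups give no indication that this is possible.
\begin{enumerate}
\item Lattices of higher rank are linear, and linear groups of exponential growth have uniform exponential growth~\cite{EMO05,BreuillardGelander08}.
\item For the $p$-groups of Ershov and Jaikin-Zapirain~\cite{ErshovJaikin13} we know of no generating sets with small growth rate.
\item The torsion groups of Kionke and Schesler~\cite{KionkeSchesler24} have positive first $\ell^2$-Betti number, which forces uniform exponential growth~\cite{LPV08}.
\end{enumerate}
Conversely, small growth rates in Wilson's groups come from direct product decompositions of finite index subgroups, and a hereditarily just-infinite group has no such decompositions.

Here we answer the question affirmatively, even within the class of torsion groups.

\begin{theorem*}[Theorem~\ref{thm:main}]
There is a finitely generated, residually finite, hereditarily just-infinite torsion group $\Gamma$ of non-uniform exponential growth. It has property $(\T)$, and its profinite completion is a product $\prod_{k \geq 0} \SL_{n_k}(\F_2)$.
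\end{theorem*}

Passing to a just-infinite quotient of a known example gives no control over residual finiteness. We avoid this step by following the strategy of Kionke and Schesler~\cite{KionkeSchesler24}, who obtain their groups from an inverse system
\[
G_0 \longleftarrow G_1 \longleftarrow G_2 \longleftarrow \cdots
\]
of finite groups with marked generators. Their key idea is to fix, at each stage, the orders of finitely many prescribed elements once and for all. A dimension count in a relation module shows that there is room to do so. The same constraint on orders then gives control over all normal subgroups of the limit.

Their finite groups are solvable, whereas our growth estimate needs large symmetric groups. We therefore carry out the construction for algebras over $\F_2$. At each stage we choose a homomorphism from a free algebra $F$ to a matrix algebra $M_d(F)$ that makes finitely many prescribed matrices nilpotent and still has a large image (Theorem~\ref{thm:recursion}). The limit is an algebra $R$, and $\Gamma$ is the elementary group $\EL_3(R)$. Nilpotence is used twice. It makes $\Gamma$ a torsion group, and it provides invertible matrix entries, which replace the coprimality argument of~\cite{KionkeSchesler24} in the analysis of normal subgroups.

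Since $R$ contains ever larger matrix algebras, $\Gamma$ has generating sets that consist of the Coxeter generators of a huge symmetric group and of a finite group acting at the two ends of the Coxeter diagram. Proposition~\ref{prop:growth} shows that their growth rates tend to $1$. This is an instance of the decay of growth rates in growing dimensions, the theme of~\cite{SauerSchesler26}, and we claim no priority for that principle. The version needed here is proved from scratch.

Several other ingredients have well-known ancestors. Algebras defined by matrix recursions were studied by Bartholdi~\cite{Bartholdi06}, and the pattern of finite quotients of $R$ resembles that of the just-infinite AF-algebra in~\cite{GMR18}. The count in Lemma~\ref{lem:functional} is in the tradition of Golod~\cite{Golod64} and Lenagan--Smoktunowicz~\cite{LS07}. The commutator calculations in Section~\ref{sec:elementary} go back to Bass~\cite{Bass64}, and the subdivision of words in Section~\ref{sec:growth} is modelled on the input/output bounds of Hong and Kung~\cite{HongKung81}. Products of finite simple groups were realised as profinite completions by Kassabov and Nikolov~\cite{KassabovNikolov06}, and Schesler~\cite{Schesler24} constructed infinite finitely generated torsion groups that are residually finite simple. The only deep result that we use is the theorem of Ershov and Jaikin-Zapirain~\cite{ErshovJaikin10} that $\EL_n(Q)$ has property $(\T)$ for every finitely generated unital associative ring $Q$ and every $n \geq 3$.

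\section{Elementary groups and their normal subgroups}\label{sec:elementary}
Throughout, $\F = \F_2$ and $Q$ denotes an associative $\F$-algebra with $1 \neq 0$. Ideals are two-sided, subrings need not contain $1$, and the product of additive subgroups of $Q$ is the span of the products of their elements. A subring $K$ is \emph{idempotent} if $K^2 = K$.

We write $E_{ij}$ for the matrix units and $t_{ij}(a) = 1 + aE_{ij}$, $i \neq j$, for the elementary matrices. With $[g,h] = ghg^{-1}h^{-1}$ we have
\begin{equation}\label{eq:steinberg}
[t_{ij}(a),t_{jl}(b)] = t_{il}(ab)
\end{equation}
for pairwise distinct $i,j,l$. If $K \subseteq Q$ is a subring, then $\EL_n(K)$ denotes the subgroup of $\GL_n(Q)$ generated by all $t_{ij}(a)$ with $a \in K$.

\begin{lemma}\label{lem:elementary}
Let $n \geq 3$ and let $K \subseteq Q$ be an idempotent subring.
\begin{enumerate}[label=(\alph*)]
\item\label{it:blocks} $\EL_n(M_m(K)) = \EL_{nm}(K)$ for all $m \geq 1$.
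\item\label{it:normal} If $K$ is an ideal, then $\EL_n(K)$ is normal in $\EL_n(Q)$.
\item\label{it:spread} If $H \leq \GL_n(Q)$ is normalised by $\EL_n(K)$ and contains $t_{ij}(K)$ for one pair $i \neq j$, then $\EL_n(K) \leq H$.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:steinberg} and $K^2 = K$, the group $t_{ij}(K)$ is generated by the commutators of elements of $t_{il}(K)$ and $t_{lj}(K)$, where $l$ is any third index.

The left-hand side of \ref{it:blocks} is generated by those $t_{ij}(K)$ for which $i$ and $j$ lie in different blocks of size $m$. The remaining ones are obtained by choosing $l$ in another block.

For \ref{it:normal}, note that $t_{pq}(a)$ conjugates $t_{ij}(K)$ into $\EL_n(K)$ if $(p,q) \neq (j,i)$, because the two either commute or are related by~\eqref{eq:steinberg}. If $(p,q) = (j,i)$, we apply this to $t_{il}(K)$ and $t_{lj}(K)$.

In \ref{it:spread}, taking commutators shows that $H$ contains $t_{lj}(K)$ and $t_{il}(K)$ for every third index $l$. All pairs are reached by changing one index at a time.
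\end{proof}

\begin{proposition}\label{prop:normal}
Let $n \geq 3$ and let $I \subseteq Q$ be an idempotent ideal such that $IaI \neq 0$ for all non-zero $a \in Q$. Let $H \leq \GL_n(Q)$ be a subgroup that is normalised by $\EL_n(I)$ and contains a matrix with an invertible off-diagonal entry. Then there is a non-zero $a \in Q$ such that $\EL_n(K) \leq H$ for every idempotent ideal $K \subseteq IaI$.
\end{proposition}
\begin{proof}
Let $h \in H$ have the invertible entry $h_{rp}$ with $r \neq p$, and fix an index $v \notin \{r,p\}$. Conjugation by $t_{vr}(-h_{vp}h_{rp}^{-1})$ turns the $(v,p)$-entry of $h$ into $0$ and preserves the $(r,p)$-entry. By Lemma~\ref{lem:elementary}\ref{it:normal} it affects neither the hypotheses nor the conclusion. So we may assume $h_{vp} = 0$.

Let $t = t_{pr}(b)$ with $0 \neq b \in I$. The $(r,r)$-entries of $ht$ and $th$ differ by $h_{rp}b \neq 0$. Hence $g = [h,t]$ is a non-trivial element of $H$. Row $v$ of $hth^{-1} - 1 = h(bE_{pr})h^{-1}$ vanishes, and so does row $v$ of $t^{-1}-1$. Therefore row $v$ of $g - 1$ vanishes.

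We claim that $H$ contains an element $1 + Y$ such that $Y \neq 0$ is supported in column $v$ and $Y_{vv} = 0$. If $g - 1$ is supported in column $v$, we take $g$. Otherwise there are $i$ and $j \neq v$ with $(g-1)_{ij} \neq 0$, and the assumption on $I$ provides $b \in I$ with $(g-1)_{ij}\,b \neq 0$. Since $E_{jv}g^{-1} = E_{jv}$, we have
\[
[g,t_{jv}(b)] = (1 + g\,bE_{jv})(1 - bE_{jv}) = 1 + (g-1)\,bE_{jv},
\]
which proves the claim.

Let $a = Y_{iv}$ be a non-zero entry of $Y$, let $u \notin \{i,v\}$, and let $b,b' \in I$. The matrix $X = bE_{ui}$ satisfies $X^2 = Y^2 = YX = 0$. Thus $H$ contains
\[
[1+X,1+Y] = 1 + XY = t_{uv}(ba) \quad \text{and} \quad [t_{uv}(ba),t_{vi}(b')] = t_{ui}(bab').
\]
It follows that $t_{ui}(IaI) \subseteq H$, and Lemma~\ref{lem:elementary}\ref{it:spread} completes the proof.
\end{proof}

\section{A result on growth rates}\label{sec:growth}
Let $V \subseteq Q$ be a subspace of dimension at most $4$, so that $W = \F + V + V^2$ has dimension at most $21$. We consider matrices over $Q$ indexed by a disjoint union $B \sqcup C$, where $B = \{1,\dots,N\}$ and $C$ is finite. For disjoint subsets $U,U' \subseteq B$, let $P(U,U')$ be the set of matrices that have the block form
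\[
\begin{pmatrix} 1 & \alpha & \gamma \\ 0 & \kappa & \beta \\ 0 & 0 & 1 \end{pmatrix}
\]
on $U \sqcup C \sqcup U'$ and agree with the identity elsewhere, where $\kappa \in \GL_C(\F)$, the entries of $\alpha$ and $\beta$ lie in $V$, and those of $\gamma$ lie in $W$. This is a finite group, it increases with $U$ and $U'$, and
\begin{equation}\label{eq:sizeP}
|P(U,U')| \leq 2^{21(|U|+|C|)(|U'|+|C|)}.
\end{equation}
We identify a permutation $\sigma$ of $B$ with its permutation matrix, so that $\sigma P(U,U') \sigma^{-1} = P(\sigma U,\sigma U')$. Let $\tau_i$ be the transposition $(i,i+1)$ and put
\begin{equation}\label{eq:S}
S = P(\{1\},\{N\}) \cup \{\tau_1,\dots,\tau_{N-1}\}.
\end{equation}
The set $S$ is finite and symmetric, and it contains $1$.

\begin{proposition}\label{prop:growth}
Suppose that $N \geq 2^{20}$ and $N \geq |C|^4$, and put $\nu = \lfloor \frac{1}{12}\log_2 N \rfloor$. Then
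\[
\omega(\langle S \rangle,S) \leq 2^{684/\nu}.
\]
\end{proposition}
\begin{proof}
We fix a set $\mathcal{R}$ of $\nu$ powers of two in the interval $[N^{1/4},N^{1/3}]$. Every $r \in \mathcal{R}$ satisfies
\begin{equation}\label{eq:scales}
|C| \leq r, \qquad \log_2(N+1) \leq r, \qquad 4r \leq N, \qquad \nu r^2 \leq N-2.
\end{equation}
The sets $Z_r = \{\tau_i,\tau_{N-i} \mid r \leq i < 2r\}$ for $r \in \mathcal{R}$ are pairwise disjoint. Let $X_r$ be the union of all groups $P(U,U')$ with $|U|,|U'| \leq 3r$. By~\eqref{eq:sizeP} and~\eqref{eq:scales},
\begin{equation}\label{eq:sizeX}
|X_r| \leq (N+1)^{6r} \cdot 2^{21 \cdot 16r^2} \leq 2^{342r^2}.
\end{equation}

Consider a word $s_1 \cdots s_L$ over $S$. Let $\sigma_t$ be the product, in the given order, of the transpositions among $s_1,\dots,s_t$. Then
\begin{equation}\label{eq:rewrite}
s_1 \cdots s_L = \Bigl(\prod_{t} \sigma_t s_t \sigma_t^{-1}\Bigr)\,\sigma_L,
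\end{equation}
where the product runs in increasing order over those $t$ for which $s_t$ is not a transposition. The factor with index $t$ lies in $P(\{\sigma_t(1)\},\{\sigma_t(N)\})$.

For some $r \in \mathcal{R}$, at most $L/\nu$ letters of the word belong to $Z_r$. We cut the word after every $r^2$-th letter from $Z_r$, and also after every $(N-2)$-th letter. By~\eqref{eq:scales} this divides $\{1,\dots,L\}$ into at most $2L/(\nu r^2) + 1$ intervals. Let $T$ be one of them, and put
\[
U = \{\sigma_t(1) \mid t \in T\}, \qquad U' = \{\sigma_t(N) \mid t \in T\}.
\]
The set $\sigma_t(\{1,\dots,i\})$ changes only at times $t$ with $s_t = \tau_i$, and then one of its elements is exchanged. This has two consequences. First, since $|T| \leq N-2$, some $\tau_i$ does not occur in $T$, so $U$ and $U'$ are disjoint. Second, since at most $r^2$ letters from $Z_r$ occur in $T$, there is an $i$ with $r \leq i < 2r$ such that each of $\tau_i$ and $\tau_{N-i}$ occurs at most $r$ times in $T$. Hence $|U|,|U'| \leq i + r \leq 3r$.

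The factors of~\eqref{eq:rewrite} with $t \in T$ thus multiply to an element of $P(U,U') \subseteq X_r$. Together with~\eqref{eq:sizeX} this gives
\[
|B_S(L)| \leq N! \sum_{r \in \mathcal{R}} |X_r|^{2L/(\nu r^2)+1} \leq 2^{684L/\nu} \cdot N! \sum_{r \in \mathcal{R}} 2^{342r^2}.
\]
The assertion follows by taking $L$-th roots.
\end{proof}

\section{Matrix recursions and nilpotent matrices}
This section provides the inductive step of the construction. It plays the role of the construction of modules in~\cite[Section~4.3]{KionkeSchesler24}.

Let $F = \F\langle x_1,x_2,x_3,x_4 \rangle$ be the free unital algebra, let $\epsilon \colon F \to \F$ be the constant term, and let $I = \ker(\epsilon)$. Homomorphisms are applied to matrices entrywise. For $a \in M_m(F)$ and a word $w$ in the generators, $a_w \in M_m(\F)$ denotes the coefficient of $w$ in $a$. Words in $x_1$ and $x_2$ alone are called \emph{binary}.

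\subsection{Preliminaries on powers of a matrix}
There are exponentially many binary words of length $n$. The next lemma rests on the fact that the powers of a fixed matrix impose only linearly many conditions on them.

\begin{lemma}\label{lem:functional}
Let $a \in M_m(I)$. For every sufficiently large $n$ there is a non-zero function $\lambda$ from the set of binary words of length $n$ to $\F$ such that
\begin{equation}\label{eq:functional}
\sum_{u} \lambda(u)\,(a^N)_{w u w'} = 0
\end{equation}
for all $N \geq 1$ and all words $w,w'$ in $x_1,\dots,x_4$.
\end{lemma}
\begin{proof}
Let $L \geq 1$ bound the degrees of the entries of $a$, and let $n \geq 2L$. Consider the equations
\begin{equation}\label{eq:conditions}
\sum_{u'} \lambda(pu'p')\,(a^j)_{u'} = 0,
\end{equation}
where $0 \leq j \leq n$, the words $p,p'$ are binary of length less than $L$, and $u'$ runs through the binary words of length $n - |p| - |p'|$. These amount to at most $4^L(n+1)m^2$ homogeneous linear equations in $2^n$ unknowns. For large $n$ they have a non-zero solution $\lambda$.

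The coefficient $(a^N)_{wuw'}$ is the sum of the products $a_{v_1} \cdots a_{v_N}$ over all factorisations $wuw' = v_1 \cdots v_N$ into words of length between $1$ and $L$. Given such a factorisation, let $u'$ be the concatenation of the factors that lie entirely within $u$. Then $u = pu'p'$ with $|p|,|p'| < L$. We sort the factorisations by $|p|$ and $|p'|$ and by the numbers $N_1,j,N_2$ of factors before, within and after $u'$. The factorisations in one class contribute
\[
\beta(w,p,N_1)\,(a^j)_{u'}\,\beta'(p',w',N_2),
\]
where the matrices $\beta$ and $\beta'$ do not depend on $u'$. Summing first over $u'$, we see that~\eqref{eq:conditions} implies~\eqref{eq:functional}.
\end{proof}

\subsection{The key step: Construction of the recursions}
In the following theorem, rows and columns of $M_d(F)$ are numbered $0,\dots,d-1$.

\begin{theorem}\label{thm:recursion}
Let $a \in M_m(I)$ and $d_0 \in \N$. There are an integer $d \geq d_0$ and a unital homomorphism $\phi \colon F \to M_d(F)$ with the following properties.
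\begin{enumerate}[label=(\alph*)]
\item\label{it:nil} The matrix $\phi(a)$ is nilpotent.
\item\label{it:degree} For $f \in F$, the entries of $\phi(f)$ have degree at most $\deg(f)$.
\item\label{it:image} The ring $\phi(I)$ consists of all matrices $(f_{ij})$ with $f_{00} \in I^2$ and $f_{0j},f_{j0} \in I$ for all $j \geq 1$.
\item\label{it:idempotent} The ring $\phi(I)$ is idempotent.
\end{enumerate}
\end{theorem}
\begin{proof}
We choose $n \geq \max\{d_0,1\}$ and $\lambda$ as in Lemma~\ref{lem:functional}. We extend $\lambda$ to a linear form on $\F\langle x_1,x_2 \rangle$ that vanishes on words of length different from $n$. Let $M$ be the quotient of $\F\langle x_1,x_2 \rangle$ by the graded right ideal
\[
\{f \mid \lambda(fg) = 0 \text{ for all } g \in \F\langle x_1,x_2 \rangle\}.
\]
This is the minimal linear automaton of $\lambda$; see~\cite{BerstelReutenauer11}. The right module $M$ is graded and generated by the class $\bar{1}$ of $1$, and it is non-zero exactly in the degrees $0,\dots,n$. The form $\lambda$ descends to $M$, and for each non-zero $q \in M$ there is a $g$ with $\lambda(qg) \neq 0$.

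We take a homogeneous basis of $M$ and add nine further basis vectors $\ell_1,\dots,\ell_8$ and $c$. The resulting $d = \dim M + 9$ vectors index the rows and columns, and $c$ gets the number $0$. Matrices act from the right on row vectors. We define $\phi$ as follows, where all basis vectors that are not mentioned are sent to zero:
\begin{align*}
\phi(x_1),\ \phi(x_2) &\colon \quad q \mapsto qx_1, \quad \text{respectively} \quad q \mapsto qx_2 \quad (q \in M),\\
\phi(x_3) &\colon \quad q \mapsto \lambda(q)\ell_1 \quad (q \in M), \qquad \ell_1 \mapsto \ell_2 \mapsto \dots \mapsto \ell_8 \mapsto \bar{1},\\
\phi(x_4) &\colon \quad \ell_i \mapsto x_i\,c + x_i\,\ell_{i+4} \quad (1 \leq i \leq 4), \qquad c \mapsto \textstyle\sum_{i=1}^4 x_i\,\ell_{i+4}.
\end{align*}
The first three matrices have entries in $\F$ and the last one has entries in $\{0,x_1,\dots,x_4\}$. This implies \ref{it:degree}.

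We turn to \ref{it:nil}. Binary words of length at least $d$ are mapped to zero. The same holds for words in $x_3,x_4$ of length at least $d$. Indeed, $\phi(x_3)$ and $\phi(x_4)$ are strictly triangular if we list first the basis vectors of $M$ of positive degree and then $\ell_1,\dots,\ell_4,c,\ell_5,\dots,\ell_8,\bar{1}$. Consequently, every word of length at least $3d$ with non-zero image contains a subword $x_i u x_j$ with $i,j \in \{3,4\}$ and $u$ a non-empty binary word. By inspection,
\begin{equation}\label{eq:window}
\phi(x_i u x_j) =
\begin{cases}
\lambda(u)\,E_{\ell_8 \ell_1} & \text{if } i = j = 3,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
Let $N \geq 3d$. As $a$ has no constant term, only words of length at least $3d$ occur in
\[
\phi(a)^N = \sum_v (a^N)_v \otimes \phi(v).
\]
We may thus restrict the sum to words $v$ that contain a subword as above. Using the first such subword, each of them is uniquely of the form $v = wuw'$. Here $w$ is a possibly empty binary word followed by a non-empty word in $x_3,x_4$, the word $u$ is binary and non-empty, and $w'$ begins with $x_3$ or $x_4$. For fixed $w$ and $w'$, equation~\eqref{eq:window} shows that $\phi(wuw')$ is $\lambda(u)$ times a matrix that does not depend on $u$. The sum over $u$ vanishes by~\eqref{eq:functional}, and so $\phi(a)^N = 0$.

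Next we prove \ref{it:image}. The matrices described there form a ring that contains all $\phi(x_i)$, and hence contains $\phi(I)$. For the converse, let $M' = M \oplus \F\ell_1 \oplus \dots \oplus \F\ell_8$ and let $\mathcal{A}$ be the unital algebra generated by $\phi(x_1),\phi(x_2),\phi(x_3)$. It preserves $M'$ and $\F c$, and $\bar{1}\mathcal{A} = M'$. The matrix $\rho = \phi(x_3)^9$ has rank one: it sends $q \in M$ to $\lambda(q)\bar{1}$ and annihilates $c$ and all $\ell_i$.

For every non-zero $y \in M'$ there is an $f \in \mathcal{A}$ with $yf\rho \neq 0$. If the $M$-component of $y$ is non-zero, this follows from the definition of $M$. Otherwise we first apply a power of $\phi(x_3)$ that makes this component non-zero. It follows that the products $f\rho g$ with $f,g \in \mathcal{A}$ span $\End(M')$, viewed as a space of matrices that annihilate $c$. Thus $\phi(I)$ contains $E_{ij}$ for all $i,j \geq 1$. In particular it contains $e = 1 - E_{00}$, and $E_{00} \in \phi(F)$.

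Multiplying $\phi(x_4)$ by these matrix units, we find $x_lE_{ij}$, $x_lE_{0j}$ and $x_lE_{j0}$ in $\phi(I)$ for all $i,j \geq 1$ and $1 \leq l \leq 4$. The matrices of the first kind yield $FE_{ij} \subseteq \phi(I)$. Since $I = \sum_l x_lF = \sum_l Fx_l$, the others yield $IE_{0j}$ and $IE_{j0}$, and their products yield $I^2E_{00}$. This proves \ref{it:image}.

Finally, each $g = \phi(x_l)$ has $(0,0)$-entry zero. Hence $g = eg + (1-e)ge$ lies in the ideal $\phi(I)^2$ of $\phi(F)$, and \ref{it:idempotent} follows.
\end{proof}

\section{Hereditarily just-infinite groups of non-uniform growth}
We choose homomorphisms $\phi_k \colon F \to M_{d_k}(F)$, $k \geq 1$, inductively. Suppose that $k \geq 0$ and that $\phi_1,\dots,\phi_k$ have been chosen. Put $D_k = d_1 \cdots d_k$, with $D_0 = 1$, and $o_k = |\GL_{3D_k}(\F)|$. There are only finitely many matrices in $M_{3D_k}(I)$ whose entries have degree at most $k\,o_k$. We apply Theorem~\ref{thm:recursion} to their block diagonal sum and obtain $\phi_{k+1}$ such that
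\begin{enumerate}
\item\label{it:freeze} $\phi_{k+1}(a)$ is nilpotent for each $a \in M_{3D_k}(I)$ with entries of degree at most $k\,o_k$,
\item\label{it:large} $d_{k+1} > (3D_k)^3$.
\end{enumerate}
For $k \geq n \geq 0$ we obtain the finite-dimensional representation
\[
\pi_{n,k} = \epsilon \circ \phi_k \circ \dots \circ \phi_{n+1} \colon F \to M_{D_k/D_n}(\F),
\]
where $\pi_{n,n} = \epsilon$. By Theorem~\ref{thm:recursion}\ref{it:image}, the $(0,0)$-entry of $\phi_{k+1}(f)$ has the same constant term as $f$. Hence $\pi_{n,k}(f)$ is a submatrix of $\pi_{n,k+1}(f)$, and the kernels decrease with $k$. We define
\[
R_n = F \Big/ \bigcap_{k \geq n} \ker(\pi_{n,k})
\]
and let $I_n$ be the image of $I$, so that $R_n = \F \oplus I_n$. An element of $R_n$ has \emph{degree at most $L$} if it is represented by a polynomial of degree at most $L$.

A polynomial $f$ vanishes in $R_n$ if and only if all entries of $\phi_{n+1}(f)$ vanish in $R_{n+1}$. So $\phi_{n+1}$ induces an embedding, and we may regard
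\[
R_n \subseteq M_{d_{n+1}}(R_{n+1}) \subseteq \dots \subseteq M_{D_k/D_n}(R_k) \subseteq \cdots.
\]
We refer to the entries of $a \in R_n$ in $M_{D_k/D_n}(R_k)$ as its \emph{entries at level $k$}. If $a$ has degree at most $L$, then so do its entries at every level. By Theorem~\ref{thm:recursion}\ref{it:idempotent} all ideals $I_n$ are idempotent. Theorem~\ref{thm:recursion}\ref{it:image} then gives
\begin{equation}\label{eq:structure}
I_n = \begin{pmatrix} I_{n+1} & I_{n+1} \\ I_{n+1} & M_{d_{n+1}-1}(R_{n+1}) \end{pmatrix},
\end{equation}
that is, $I_n$ consists of all matrices whose entries in row $0$ and column $0$ lie in $I_{n+1}$. In particular $I_n \neq 0$ and $M_{d_{n+1}}(I_{n+1}) \subseteq I_n$. By iteration,
\[
J_{n,k} = M_{D_k/D_n}(I_k)
\]
is a non-zero idempotent ideal of $R_n$ contained in $I_n$. It is the kernel of $\pi_{n,k}$ on $R_n$, so $\bigcap_k J_{n,k} = 0$.

\begin{lemma}\label{lem:units}
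The algebras $R_n$ have the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{it:unit} Every element of $R_k \setminus I_k$ of degree at most $k$ is invertible.
\item\label{it:ideal} For every non-zero $a \in R_n$ there is a $k \geq n$ with $J_{n,k} \subseteq I_n a I_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
An element as in \ref{it:unit} is represented by $1 + f$ with $f \in I$ of degree at most $k$. Condition~\eqref{it:freeze}, applied to $fE_{11}$, shows that $f$ is nilpotent in $R_k$.

For \ref{it:ideal}, choose $k$ so large that $a \notin J_{n,k}$ and $a$ has degree at most $k$. By \ref{it:unit}, some entry $a_{pq}$ at level $k$ is invertible. For $b,b' \in I_k$ and arbitrary indices $i,j$, the matrices $bE_{ip}$ and $a_{pq}^{-1}b'E_{qj}$ lie in $J_{n,k} \subseteq I_n$. Hence $I_naI_n$ contains
\[
(bE_{ip})\,a\,(a_{pq}^{-1}b'E_{qj}) = bb'E_{ij}.
\]
These matrices span $J_{n,k}$, because $I_k$ is idempotent.
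\end{proof}

We write $R = R_0$ and $J_k = J_{0,k}$, and we define
\[
\Gamma = \EL_3(R), \qquad \Gamma_k = \EL_3(J_k) = \EL_{3D_k}(I_k).
\]
The last equality is Lemma~\ref{lem:elementary}\ref{it:blocks}. By~\eqref{eq:steinberg}, the group $\Gamma$ is generated by the finitely many elements $t_{ij}(1)$ and $t_{ij}(x_l)$. The subgroups $\Gamma_k$ form a descending chain with trivial intersection, and they are normal by Lemma~\ref{lem:elementary}\ref{it:normal}.

Let $A_k = R \cap M_{D_k}(\F)$ be the finite subalgebra of elements whose entries at level $k$ lie in $\F$, and put $G_k = \EL_3(A_k)$. Since $M_{D_k}(R_k) = M_{D_k}(\F) \oplus J_k$ and $J_k \subseteq R$, we have $R = A_k \oplus J_k$. Hence $\Gamma$ is generated by $G_k$ and $\Gamma_k$. Reduction modulo $J_k$ is injective on $G_k$ and trivial on $\Gamma_k$. We conclude that
\begin{equation}\label{eq:split}
\Gamma = \Gamma_k \rtimes G_k
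\end{equation}
and that $\Gamma_k$ is the kernel of this reduction.

For $k \geq 1$, equation~\eqref{eq:structure} gives $J_{k-1}/J_k \cong M_{r_k}(\F)$ with $r_k = D_{k-1}(d_k-1)$. This ideal of $R/J_k$ has an identity element and is therefore a direct factor. With $r_0 = 1$ we obtain
\begin{equation}\label{eq:quotients}
R/J_k \cong \prod_{j=0}^k M_{r_j}(\F), \qquad \Gamma/\Gamma_k \cong G_k \cong \prod_{j=0}^k \SL_{3r_j}(\F),
\end{equation}
and the maps $\Gamma/\Gamma_k \to \Gamma/\Gamma_{k-1}$ are the obvious projections.

To describe the generating sets of small growth, we fix $k \geq 1$ and regard $\Gamma$ as a subgroup of $\GL_{3D_k}(R_k)$. The rows and columns are indexed by
\[
\{1,\dots,3D_{k-1}\} \times \{0,\dots,d_k-1\}.
\]
Let $C$ be the set of indices with second coordinate $0$. Let $B$ be its complement, numbered $1,\dots,N$ in any way. Then $|C| = 3D_{k-1}$, and condition~\eqref{it:large} gives
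\begin{equation}\label{eq:N}
N = |C|(d_k-1) \geq |C|^4.
\end{equation}
Let $V \subseteq R_k$ be spanned by $x_1,\dots,x_4$, let $S$ be the set defined in~\eqref{eq:S} with $Q = R_k$, and put $S_k = S \cap \Gamma$.

\begin{lemma}\label{lem:generate}
The set $S_k$ generates $\Gamma$.
\end{lemma}
\begin{proof}
By~\eqref{eq:structure}, the ideal $J_{k-1}$ contains the algebra $M_{r_k}(\F)$ of all matrices over $\F$ that are supported on the indices with non-zero last coordinate. By Lemma~\ref{lem:elementary}\ref{it:blocks}, the group $\Gamma$ therefore contains $\SL_B(\F) = \GL_B(\F)$, extended by the identity on $C$. So $S_k$ contains $t_{1N}(1)$ and all $\tau_i$. It also contains the elements $t_{1N}(x_l)$, $t_{1c}(x_l)$ and $t_{cN}(x_l)$ of $\Gamma_k$, for $c \in C$ and $1 \leq l \leq 4$.

Let $\Lambda = \langle S_k \rangle$. Conjugating by permutations of $B$, we see that $\Lambda$ contains $t_{pq}(1)$, $t_{pq}(x_l)$, $t_{pc}(x_l)$ and $t_{cp}(x_l)$ for all distinct $p,q \in B$ and all $c \in C$. Now we apply~\eqref{eq:steinberg} repeatedly. First we get $t_{pq}(R_k) \subseteq \Lambda$. Since $I_k = \sum_l R_kx_l = \sum_l x_lR_k$, we then get $t_{pc}(I_k)$ and $t_{cp}(I_k)$. Since $I_k$ is idempotent, we finally get $t_{cc'}(I_k)$ for distinct $c,c' \in C$. Thus $\Lambda$ contains $\Gamma_k$ and $\GL_B(\F)$.

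Let $g \in G_k$. Its entries at level $k$ lie in $\F$. By~\eqref{eq:structure}, those in positions $B \times C$ and $C \times B$ also lie in $I_k$, so they vanish. Hence $g = g_Bg_C$ with $g_B \in \GL_B(\F) \leq \Lambda$ and $g_C \in \GL_C(\F)$. The element $g_C = g_B^{-1}g$ belongs to $\Gamma \cap P(\{1\},\{N\}) \subseteq S_k$. So $G_k \leq \Lambda$, and the claim follows from~\eqref{eq:split}.
\end{proof}

\begin{theorem}\label{thm:main}
The group $\Gamma$ is a finitely generated, residually finite, hereditarily just-infinite torsion group of non-uniform exponential growth. It has property $(\T)$, and
\[
\widehat{\Gamma} \cong \prod_{k \geq 0} \SL_{3r_k}(\F_2).
\]
\end{theorem}
\begin{proof}
We have seen that $\Gamma$ is finitely generated. By~\eqref{eq:quotients} and $\bigcap_k \Gamma_k = \{1\}$ it is infinite and residually finite.

Let $g \in \Gamma$, and choose $k$ so large that the entries of $g$ have degree at most $k$. At level $k$, the element $g$ is represented by a matrix $\tilde{g} \in M_{3D_k}(F)$ with entries of degree at most $k$, and $\epsilon(\tilde{g}) \in \GL_{3D_k}(\F)$. So $\tilde{g}^{\,o_k} - 1$ has entries in $I$ of degree at most $k\,o_k$. By condition~\eqref{it:freeze}, the matrix $g^{o_k} - 1$ is nilpotent. As the characteristic is $2$, the order of $g^{o_k}$ is a power of $2$. Hence $\Gamma$ is a torsion group.

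Next we claim that a non-trivial subgroup $H \leq \Gamma$ that is normalised by some $\Gamma_k$ contains some $\Gamma_l$. Let $1 \neq h \in H$. After increasing $k$, we may assume that $h \notin \Gamma_k$ and that the entries of $h$ have degree at most $k$. The reduction of $h$ in $\GL_{3D_k}(\F)$ is non-trivial. Since $\F = \F_2$, it is not diagonal. Thus, at level $k$, some off-diagonal entry of $h$ lies outside $I_k$, and it is invertible by Lemma~\ref{lem:units}\ref{it:unit}. In view of Lemma~\ref{lem:units}\ref{it:ideal}, Proposition~\ref{prop:normal} applies with $Q = R_k$, the ideal $I_k$ and $n = 3D_k$. For some $l \geq k$ it shows that $H$ contains
\[
\EL_{3D_k}(J_{k,l}) = \EL_{3D_l}(I_l) = \Gamma_l,
\]
as claimed.

Let $\Lambda \leq \Gamma$ be a subgroup of finite index. The claim, applied to the normal core of $\Lambda$, shows that $\Lambda$ contains some $\Gamma_k$. Therefore $\widehat{\Gamma} = \varprojlim_k \Gamma/\Gamma_k$, which is the asserted product by~\eqref{eq:quotients}. Moreover, every non-trivial normal subgroup of $\Lambda$ is normalised by $\Gamma_k$. It thus contains some $\Gamma_l$ and has finite index. So $\Gamma$ is hereditarily just-infinite.

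Since $R$ is a finitely generated ring, $\Gamma$ has property $(\T)$ by~\cite{ErshovJaikin10}. Being infinite, it is non-amenable and therefore has exponential growth. On the other hand, the symmetric sets $S_k \subseteq S$ generate $\Gamma$ by Lemma~\ref{lem:generate}, and the corresponding numbers $N = 3r_k$ tend to infinity. By~\eqref{eq:N} and Proposition~\ref{prop:growth}, for large $k$ we have
\[
\log_2 \omega(\Gamma,S_k) \leq \frac{684}{\lfloor \frac{1}{12}\log_2(3r_k) \rfloor}.
\]
The right-hand side tends to $0$, so the growth of $\Gamma$ is non-uniform.
\end{proof}

\begin{remark}
(a) At each stage $d_k$ can be chosen arbitrarily large, and the finite simple quotients of $\Gamma$ determine the sequence $(d_k)$. The construction therefore yields continuum many groups as in Theorem~\ref{thm:main} with pairwise non-isomorphic profinite completions.

(b) If $S$ generates $\Gamma$, then a subgroup of index $m$ is generated by elements of $B_S(2m-1)$; see~\cite{ShalenWagreich92}. Hence every finite index subgroup of $\Gamma$ has non-uniform exponential growth as well. The sets $S_k$ have unbounded cardinality, and we do not know whether growth rates arbitrarily close to $1$ can be attained with a bounded number of generators.
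\end{remark}

\end{document}
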